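\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exact critical point and pattern selection in planar dipolar supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point at which a planar dipolar condensate crystallizes continuously has so far been inferred by comparing selected lattices. We decompose the energy into non-negative terms and prove, against all competing density patterns, that this point exists for box confinement and in the separable theory of harmonic traps. In the Thomas-Fermi regime its position follows in closed form, with a critical areal density that tends to $3\sqrt3\pi/(160a_{\rm dd}^2)$ in a thick box. In the same regime, we prove that only triangular, stripe and honeycomb patterns emerge from it and obtain asymptotically exact phase boundaries.
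\end{abstract}
\maketitle

Three density waves whose wave vectors form a triangle generate a cubic term in the energy of a fluid. Since Landau~\cite{Landau}, this term has been understood as the reason why freezing is abrupt, and the same argument applies when a superfluid turns into a supersolid. Dipolar Bose Einstein condensates, in which supersolid order has been observed along one~\cite{exp1D} and two~\cite{exp2D} directions, offer a rare exception. Zhang, Maucher and Pohl~\cite{ZMP} found that the Lee-Huang-Yang (LHY) correction cancels the cubic term at one point in the phase diagram of a planar condensate, with triangular and honeycomb states on either side.

Later work added a stripe phase~\cite{Ripley,ZM} and extended the phase diagram to finite traps~\cite{traps}, finite temperatures~\cite{He} and tilted dipoles~\cite{Lima,Cook}. The results for the infinite system rest on numerical or variational minimization within a list of lattices. A vanishing cubic term is, however, only necessary for continuous freezing, since a strongly modulated state or one missing from the list could intervene first. Existing rigorous work does not close this gap. Lewin and Nam~\cite{LewinNam} proved that nonlocal Gross-Pitaevskii fluids undergo a symmetry-breaking transition, but without the LHY term and without identifying the pattern. For copolymer models, global optimality has been shown for uniform states~\cite{CPW,Ignat} and recently for sharp-interface stripes~\cite{Reggiani}. In these models the interaction is quadratic in the field that carries the gradient energy. In a condensate, the kinetic energy is quadratic in the wave function while the interaction is quadratic in the density.

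Here, we remove this obstacle by completing a square, in the spirit of Bogomolny~\cite{Bogomolny}, that mixes the wave function with the density. For a box trap in the axial Thomas-Fermi approximation, this proves that freezing is continuous at exactly one point, whose position we obtain explicitly. In a thick box with reflecting walls the point persists without this approximation. The identity also establishes the critical point of the separable theories of harmonic traps used in Refs.~\cite{ZMP,Ripley,Lima}. Finally, it determines the ground state around the critical point with no assumption on its symmetry.

We use the model and units of Ref.~\cite{ZMP}. Atoms of mass $m$, scattering length $a_{\rm s}$ and dipolar length $a_{\rm dd}$ are polarized and trapped along $z$. Lengths are given in units of $\ell=12\pi a_{\rm dd}$ and times in units of $m\ell^2/\hbar$. With $\rho=|\Psi|^2$, the grand potential is
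\begin{equation}\label{eq:Omega}
\Omega=\!\int\!\Big[\frac{|\nabla\Psi|^2}{2}+(U-\mu)\rho+\frac{\rho(K-\delta)\rho}{2}+\frac25\gamma\rho^{5/2}\Big]{\rm d}{\bf r}.
\end{equation}
The operator $K$ multiplies a Fourier component with in-plane momentum ${\bf q}$ by $q_z^2/(q^2+q_z^2)$, and $\delta=(1-a_{\rm s}/a_{\rm dd})/3$ lies between $0$ and $1/3$. The LHY coefficient $\gamma=\frac{4}{3\pi^2}(\frac{a_{\rm s}}{3a_{\rm dd}})^{5/2}[1+\frac32(\frac{a_{\rm dd}}{a_{\rm s}})^2]$~\cite{LHY} increases with $a_{\rm s}$. We impose periodic boundary conditions on a cell of arbitrary size and shape, on which none of our bounds depends. A minimizer of $\Omega$ also minimizes the energy at its own atom number.

Since $|\nabla|\Psi||\le|\nabla\Psi|$, it suffices to consider $\Psi=\sqrt{\rho_0}(1+u)$ with $u\ge-1$, where $\rho_0(z)$ is the density of the unmodulated fluid. Then $\rho=\rho_0(1+v)$ with $v=2u+u^2$. Stationarity of the fluid and the identity $\frac25[(1+u)^5-1]-v=v^2-u^2+u^4(1+\frac25u)$ give the exact excess
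\begin{align}\label{eq:general}
\Delta\Omega=\int\Big[&\frac{\rho_0}{2}|\nabla u|^2+\frac12\rho_0v\,(K-\delta+2\gamma\sqrt{\rho_0})\,\rho_0v\nonumber\\
&-\gamma\rho_0^{5/2}u^2+\gamma\rho_0^{5/2}u^4\big(1+\tfrac25u\big)\Big]{\rm d}{\bf r}.
\end{align}
A roton mode $f(z)\cos({\bf k}{\bf r})$ of zero energy obeys $4\rho_0(K-\delta+2\gamma\sqrt{\rho_0})\rho_0f=(\rho_0f')'+(2\gamma\rho_0^{3/2}-k^2)\rho_0f$. Insert $u=\varepsilon f\sum_{j=1}^3\cos({\bf k}_j{\bf r})$, with $|{\bf k}_j|=k$ and $\sum_j{\bf k}_j=0$. The leading term of \refeq{eq:general} per unit area is then $\frac32\varepsilon^3I$, where
\begin{equation}\label{eq:cubic}
I=\int\rho_0\Big[\Big(\gamma\rho_0^{3/2}-\frac{k^2}{2}\Big)f^3-ff'^2\Big]{\rm d}z .
\end{equation}
In any trap, the fluid therefore freezes before the roton softens unless $I=0$. For $f=1$ and a parabolic $\rho_0$ this is the criterion of Ref.~\cite{ZMP}. Our task is to show that it is sufficient.

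We first neglect the axial kinetic energy and treat two settings together. In a box, $|z|<L/2$, the fluid has a constant density $n=\rho_{\rm 2D}/L$, the modulation $u$ depends on all three coordinates, and we put $\Gamma=\gamma n^{3/2}$. In the separable theory the axial profile is fixed, $u$ is independent of $z$, and we put $n=\int\rho_0^2/\int\rho_0$ and $\Gamma=\gamma\int\rho_0^{5/2}/\int\rho_0$. In both cases the excess per atom of the fluid is the spatial average
\begin{align}\label{eq:E}
\cE=\Big\langle&\frac12|\nabla_\perp u|^2-\Gamma u^2+\frac12v(nK-n\delta+2\Gamma)v\nonumber\\
&+\Gamma u^4\big(1+\tfrac25u\big)\Big\rangle .
\end{align}

Let $K_q$ be the action of $K$ at in-plane momentum $q$, and $\lambda(q)$ its lowest eigenvalue. The property of the dipolar interaction that we need is that $1/\lambda$ is concave in $q^2$. In the separable theory, $K_q=\lambda(q)$ is the mean of $q_z^2/(q^2+q_z^2)$ with weight $|\tilde\rho_0(q_z)|^2$. Thus $1/\lambda$ is a harmonic mean of linear functions of $q^2$, which is concave. In the box, $K_q$ is the identity minus the integral operator with kernel $\frac q2e^{-q|z-z'|}$. Its eigenfunctions are sinusoids that match onto $e^{-q|z|}$ at the walls. The lowest is $\cos(2\vartheta z/L)$, with
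\begin{equation}\label{eq:box}
\lambda=\cos^2\vartheta,\qquad qL=2\vartheta\tan\vartheta,\qquad 0\le\vartheta<\pi/2 .
\end{equation}
Concavity holds because ${\rm d}q^2/{\rm d}\lambda^{-1}=4\vartheta(\vartheta+\sin\vartheta\cos\vartheta)/L^2$ increases with $\vartheta$.

We define the roton momentum $k$ as the minimizer of $q^2+4n\lambda(q)$. From now on, $\lambda$ and $\nu=-{\rm d}\ln\lambda/{\rm d}\ln q^2$ without an argument refer to $q=k$, so that $P\equiv4n\lambda=k^2/\nu$. Bounding $1/\lambda(q)$ by its tangent at $k^2$ gives $P+t>0$ and
\begin{equation}\label{eq:tangent}
4nK_q\ge\frac{P^2}{P+t},\qquad t=q^2-k^2 .
\end{equation}
We also introduce $\Delta=k^2+4n(\lambda-\delta)+6\Gamma$, for which the roton energy is $k\sqrt\Delta/2$, and $c=\Gamma-k^2/2$. The energy of every state can then be written as
\begin{align}
\cE={}&\cS+\Big\langle\frac\Delta8v^2+cu^3\big(1+\tfrac u4\big)+u^4\Big[\Gamma\big(1+\tfrac25u\big)-\frac P8\Big]\Big\rangle,\label{eq:identity}\\
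\cS={}&\frac18\sum_{\bf q}\Big\{(P+t)\Big\|2u_{\bf q}-\frac{Pv_{\bf q}}{P+t}\Big\|^2\nonumber\\
&\qquad\quad+\Big(v_{\bf q},\Big[4nK_q-\frac{P^2}{P+t}\Big]v_{\bf q}\Big)\Big\}\ \ge0 .\label{eq:S}
\end{align}
Here $u_{\bf q}$ and $v_{\bf q}$ are in-plane Fourier coefficients, and scalar products and norms are averages over $z$. To verify \refeq{eq:identity}, expand \refeq{eq:S} into the sum of $\frac t2\|u_{\bf q}\|^2+\frac n2(v_{\bf q},[K_q-\lambda]v_{\bf q})+\frac P8\|v_{\bf q}-2u_{\bf q}\|^2$. The last term sums to $P\av{u^4}/8$. Subtracting the first two from \refeq{eq:E} leaves $-cu^2+(\Delta+2c)v^2/8+\Gamma u^4(1+\frac25u)$, and $v^2/4-u^2=u^3+u^4/4$.

At $\Delta=c=0$, \refeq{eq:identity} yields our central inequality,
\begin{equation}\label{eq:main}
\cE\ge\frac{k^2}{40}\Big\langle u^4\Big(20+8u-\frac5\nu\Big)\Big\rangle .
\end{equation}
Because $u\ge-1$, the right-hand side is positive for every $u\neq0$ as soon as $\nu>5/12$. The fluid is then the unique ground state at the very point where its roton gap closes. Nearby, \refeq{eq:identity} and H\"older's inequality show that any state with $\cE\le0$ obeys $\av{u^4}^{1/2}\le C(|\Delta|+c^2)$, where $C$ denotes a positive constant. Since the fluid is unstable for $\Delta<0$, the modulation sets in continuously.

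Elsewhere on the freezing line the contrast jumps. There $\Delta>0$, because $\Delta=0$ with $c\neq0$ admits $\cE<0$ by \refeq{eq:cubic}. The averaged polynomial in \refeq{eq:identity} is then positive in some range $0<|u|\le u_0$, and any state that competes with the fluid must have $\max|u|>u_0$.

The conditions $\Delta=c=0$ are equivalent to
\begin{equation}\label{eq:crit}
\delta=\lambda(1+4\nu),\qquad\Gamma=2n\lambda\nu .
\end{equation}
For the box, \refeq{eq:box} gives $\nu=\vartheta\sin^2\vartheta/(\vartheta+\sin\vartheta\cos\vartheta)$, and we obtain
\begin{align}\label{eq:closed}
&\frac{a_{\rm s}}{a_{\rm dd}}=1-3(1+4\nu)\cos^2\vartheta,\nonumber\\
&\rho_{\rm 2D}^{\rm(cr)}=\frac{2\vartheta\sqrt\nu\sin\vartheta}{\gamma},\qquad L=\frac{\gamma\,\vartheta\tan\vartheta}{2(\lambda\nu)^{3/2}} .
\end{align}
The condition on $\nu$ is always met. Indeed, $\delta<1/3$ requires $\lambda<1/3$, which implies $\nu>4/9$. Equation~(\ref{eq:crit}) then gives $\lambda<1/8$, which implies $\nu>2/3$. Moreover, for $\lambda<1/3$ one has ${\rm d}\ln\nu/{\rm d}\vartheta<1/\vartheta+2\cot\vartheta<2\tan\vartheta$. Hence $\lambda\nu$ and $\delta$ decrease with $\vartheta$, and $L$ grows monotonically from $0$ to $\infty$ as $a_{\rm s}$ runs from $0$ to $a_{\rm dd}$. Every box thus has exactly one critical point.

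For $L\to\infty$ the critical density tends to $\pi/\gamma$, or $3\sqrt3\pi/(160a_{\rm dd}^2)\approx0.102/a_{\rm dd}^2$ in physical units. The confinement drops out entirely, in line with the weak trap dependence noticed in Ref.~\cite{ZMP}.

For a harmonic trap with $\rho_0\propto1-z^2/\sigma_z^2$ and $\kappa=k\sigma_z$, direct integration gives
\begin{equation}\label{eq:TF}
\lambda=\frac{15}{4}\Big[\frac{2}{3\kappa^2}-\frac1{\kappa^3}+\frac{1-(1+\kappa)^2e^{-2\kappa}}{\kappa^5}\Big],
\end{equation}
so that $\nu>0.9$ for $\kappa\ge10$. With the width $\sigma_z^3=\rho_{\rm 2D}(a_{\rm s}/a_{\rm dd}+2)/(2\omega_z^2)$ and trap frequency $\omega_z=0.08$ of Ref.~\cite{ZMP}, \refeq{eq:crit} is solved by $\kappa\approx12.1$, $a_{\rm s}/a_{\rm dd}\approx0.79$ and $\rho_{\rm 2D}\approx142$. This matches the values $0.790$ and $0.0996/a_{\rm dd}^2$ found numerically for the same profile~\cite{Ripley}. For a Gaussian profile, let $Q^2$ be the ratio of the fourth to the second moment of $q_z$. Chebyshev's and Jensen's inequalities give $1-\nu\le Q^2/(Q^2+k^2)\le3\lambda$, so that \refeq{eq:crit} again yields $\nu>0.9$ whenever $\delta\le0.1$.

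Reference~\cite{Ripley} also lets the width adjust to the pattern. For $\nu\ge0.9$ and $\delta\le0.1$ the fluid remains the unique minimizer at the critical point. To see this, fix the atom number, so that $\av v=0$, start from the optimal width of the fluid, and divide all lengths by $\alpha$. The kinetic, mean field and LHY parts of $\cE$ scale as $\alpha^2$, $\alpha$ and $\alpha^{3/2}$. The first and last are non-negative, and the second is at least $-n\delta\av{v^2}/2$. Their sum is thus at least $\alpha\cE$ for $\alpha\ge1$, and at least $\alpha^2(\cE-\eta n\delta\av{v^2}/2)$ for $\eta=1/\alpha-1>0$.

With $Z=\av{u^4(2+u)}$, Eqs.~(\ref{eq:main}) and (\ref{eq:crit}) give $\cE\ge n\delta Z/8$. H\"older's inequality gives $\av{u^3}\le Z^{1/3}$ and $\av{v^2}\le[Z(8+\av{u^3})]^{1/2}\le\sqrt{8Z}+Z^{2/3}$. Splitting $Z/8=Z/12+Z/24$ and optimizing over $Z$, we find that the modulation gains at most $n\delta\alpha^2\eta^2(6+11\eta)$. The energy of the fluid consists of a trap term $\propto\alpha^{-2}$ and of convex increasing terms that include $\alpha n(1-\delta)/2$. Being stationary at $\alpha=1$, it rises by at least $\frac n4(1-\delta)\alpha^2\eta^2(1+\eta)(3+\eta)$, which exceeds the gain.

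We now restore the axial kinetic energy in the box, with reflecting (Neumann) walls. For all sufficiently large $L$, the unapproximated functional (\ref{eq:Omega}) has a critical point, and $\gamma\rho_{\rm 2D}^{\rm(cr)}\to\pi$. To prove this, take $n$ in a narrow relative window around the value given by \refeq{eq:closed}, and lower $a_{\rm s}$ until a mode $f$ with momentum $k$ first becomes soft. Below, ``small'' means arbitrarily small for a narrow window and large $L$, with energies measured in units of $k^2$.

The added energy is non-negative and of relative order $(kL)^{-2}$ on the normalized Thomas-Fermi mode $f_0$. The second eigenvalue of $K_k$ approaches four times the first. Hence $\Delta$ and the relative shift of $k$ are small, and so is $f-f_0$ in the norm defined by $1+nK_k/k^2$, where we choose $(f_0,f)=1$. Applying $k^2-\partial_z^2$ to the mode equation shows that $f$ combines $\cos pz$ and $\cosh\tilde pz$, with $p\simeq\pi/L$ and $p\tilde p\simeq k^2$. The wall condition $f'=0$ then gives
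\begin{equation}
|f''|\le C\big[p^2+p\tilde p\cosh(\tilde pz)/\sinh(\tilde pL/2)\big].
\end{equation}
Since $\tilde pL\to\infty$, the function $g=(k^2-2\Gamma)f-f''$ has a small norm $\|g\|_4=\av{g^4}^{1/4}$.

For each ${\bf q}$, regard $u$ and $v$ as independent functions of $z$. Put $a=(f_0,u)$, $\bar u=u-af$ and $\bar v=v-2af$, and define
\begin{align}\label{eq:B}
B_q={}&\tfrac12\|\partial_zu\|^2+\tfrac12(q^2-2\Gamma)\|u\|^2+\tfrac14k^2\|v-2u\|^2\nonumber\\
&+\tfrac12(v,[nK_q-n\delta+2\Gamma]v)+\tfrac12{\rm Re}\,a^*(g,v-2u).
\end{align}
The last term makes $(u,v)=(f,2f)$ an exact null vector of $B_k$. With $D=2n(K_q-K_k)$, it follows that
\begin{align}
B_q(u,v)={}&B_q(\bar u,\bar v)+{\rm Re}\,a^*(f,t\bar u+D\bar v)\nonumber\\
&+|a|^2(f,[t/2+D]f).
\end{align}
The coefficient of $|a|^2$ is of order $t^2$, because $k$ is the roton minimum. For $k/2\le q\le2k$ we thus have a regular quadratic form in $(ta,\bar u,\bar v)$.

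After dropping $\|\partial_z\bar u\|^2$, this form differs by a small amount from its Thomas-Fermi counterpart, which is the summand of $\cS$ plus $(k^2/4-P/8)\|v-2u\|^2$. As $P\to k^2$, the counterpart is positive definite in these variables, uniformly in $L$. Its three terms control $v-2u$, then $tv$, and finally the part of $v$ orthogonal to the lowest eigenvector of $K_q$, in the norm introduced above. For all other $q$ it controls $u$ and $v$ themselves, and the perturbation is again small. Hence $B_q\ge Ck^2\|\bar u\|^2$ for all $q$, with $B_q>0$ except on the null vector.

Setting $v=2u$ shows that the soft mode is unique, so it varies continuously with $n$. The integral (\ref{eq:cubic}) is proportional to $(g,f^2)=k^2[(1-\gamma nL/\pi)\av{f_0^3}+o(1)]$ and therefore vanishes somewhere in the window. At that density $(g,u^2)=(g,\bar u[u+af])$, where now $a=a(x,y)$. Summing \refeq{eq:B} over ${\bf q}$ and using H\"older's inequality, we find
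\begin{align}
\cE\ge{}&Ck^2\av{\bar u^2}+\big\langle u^4\big[\Gamma(1+\tfrac25u)-\tfrac14k^2\big]\big\rangle\nonumber\\
&-C'\|g\|_4\av{\bar u^2}^{1/2}\av{u^4}^{1/2}.
\end{align}
Since $\Gamma\simeq k^2/2$, the square bracket exceeds $k^2(2+u)/25$, and the last term is absorbed by the first two. Thus $\cE\ge C\av{u^4(2+u)}$. A small change of parameters alters $\cE$ by at most a small multiple of $\av{u^2+|u|^5}$, so the transition is continuous, as claimed.

We return to the two settings of \refeq{eq:E}, with $\nu>2/3$, and ask which patterns grow out of the critical point. Let $f>0$ be the soft mode with $\av{f^2}=1$, so that $f=1$ in the separable theory. With $W_q=4n(K_q-\lambda)$, define at the critical point
\begin{equation}\label{eq:V}
V(q)=\Gamma\av{f^4}+\frac18\Big(f^2,\frac{tW_q}{t+W_q}f^2\Big).
\end{equation}
The second term is the minimum of $\frac t2\|u\|^2+\frac18(v,W_qv)$ under the constraint $v-2u=f^2$, and accounts for the relaxation of all harmonics. By \refeq{eq:tangent}, $t+W_q\ge t^2/(P+t)$, so the singularity at $q=k$ is removable.

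Our result is that for $\Delta=O(\varepsilon^2)$ and $c=O(\varepsilon)$ the infimum of $\cE$ over all states equals, up to $o(\varepsilon^4)$, the lower of the minima over $S\ge0$ of
\begin{align}\label{eq:branches}
e_{\rm s}&=\tfrac12\Delta S+G_{\rm s}S^2,\nonumber\\
e_{\rm h}&=\tfrac12\Delta S-\sqrt{2/3}\,|c|\av{f^3}S^{3/2}+G_{\rm h}S^2,
\end{align}
where $G_{\rm s}=V(0)+\frac12V(2k)$ and $G_{\rm h}=V(0)+\frac16V(2k)+\frac23[V(k)+V(\sqrt3k)]$. The first branch describes stripes with $\av{u^2}=S$. The second describes a triangular lattice for $c<0$ and a honeycomb for $c>0$. Any state within $o(\varepsilon^4)$ of the infimum approaches a winning pattern in windows of any fixed size, outside a vanishing fraction of the plane. Energies of the form (\ref{eq:branches}) are familiar as trial energies in weak crystallization theory~\cite{weak}. Here they are also lower bounds, which excludes square lattices, quasicrystals and amorphous states.

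The proof starts from the fact that $V$ is nearly constant,
\begin{equation}\label{eq:Vbounds}
(4-1/\nu)k^2\le8V(q)/\av{f^4}\le3k^2+\beta q^2,
\end{equation}
where $\beta=1-\av{f^3}^2/\av{f^4}$. The lower bound restates $\cS\ge0$. For the upper bound, note that $(f,K_qf)$ is concave in $1/q^2$ and touches $\lambda(q)$ at $k$. This gives $(f,W_qf)\le-k^2t/q^2$, and it remains to insert the trial function $v=q^2\av{f^3}f/t$. For a non-negative concave function on an interval, $(j+1)\av{f^j}$ is log-concave in $j$~\cite{Borell}, whence $\beta\le1/16$. On $0\le q\le2k$ we therefore have $V_{\max}<\frac43V_{\min}$.

Now take any sequence of states with $\cE\le O(\varepsilon^4)$ and $\varepsilon\to0$. By \refeq{eq:identity}, both $\av{u^4}$ and $\cS$ are $O(\varepsilon^4)$, and hence so is $\sum_{\bf q}(u_{\bf q},[t+W_q]u_{\bf q})$. Thus $u/\varepsilon=f(z)w(x,y)+o(1)$ in mean square, where $w$ is the low-pass filtered projection of $u/\varepsilon$ onto $f$, and the spectrum of $w$ concentrates on $q=k$.

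Following the averaging method of Ref.~\cite{SandierSerfaty}, we view $w$ from a uniformly random point of the cell. All its derivatives have bounded fourth moments, so a subsequence converges in law to a stationary random solution of $(\nabla^2+k^2)w=0$. Second and third moments converge. The remaining terms of \refeq{eq:identity}, with $\cS$ minimized at fixed $v-2u=u^2$, are non-negative and by Fatou's lemma can only drop in the limit. Reabsorbing $\varepsilon$ into $w$, we obtain
\begin{equation}\label{eq:limit}
\cE\ge\frac\Delta2\av{w^2}+c\av{f^3}\av{w^3}+\int V\,{\rm d}M_2+o(\varepsilon^4),
\end{equation}
where $M_1$ and $M_2$ denote the power spectra of $w$ and $w^2$. This bound is linear in the law of $w$, so it suffices to minimize over ergodic fields.

Let $S=\av{w^2}$, and let $S_j$ be the combined weight of a pair of Bragg peaks $\pm{\bf k}_j$ of $M_1$. Then $M_2$ has weight $S^2$ at the origin and $S_j^2/4$ at each of $\pm2{\bf k}_j$. For $0<q<2k$ it equals $2M_1*M_1$, by the following extension of a geometric argument of Zygmund~\cite{Zygmund}. Such a ${\bf q}$ is the sum of a unique pair of non-parallel vectors on the circle. Near ${\bf q}$, the spectrum of $w^2$ is therefore that of $2w_1w_2$, where $w_{1,2}$ are smooth restrictions of $w$ to short arcs around these vectors. For any displacement ${\bf d}$, the spectra of the two fields $w_i({\bf r}+{\bf d})w_i^*({\bf r})$ lie in double cones that meet only at the origin. By ergodicity these fields are uncorrelated, and the correlation function of $w_1w_2$ factorizes.

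In particular, on the circle $q=k$ the measure $M_2$ arises only from pairs of Bragg peaks at $120^\circ$. Group the peaks into hexagonal stars with weights $S_1,S_2,S_3$, some of which may vanish. The Cauchy-Schwarz inequality at each peak gives $|\av{w^3}|\le\sum_{\rm stars}\sqrt{18S_1S_2S_3}$.

Apart from the common term $V(0)S^2$, a star of total weight $T$ contributes at most $\frac32V_{\max}T^2$ to the integral in \refeq{eq:limit}. Every other ordered pair of directions, including those in the continuous part of $M_1$, contributes at least $2V_{\min}>\frac32V_{\max}$ times the product of its weights. Since also $T^{3/2}\le T\sqrt S$, the energy is at least a weighted mean of the energies of single stars scaled up to the full weight $S$, with the continuous part counted as stripes. Equality requires a single star.

For one star, the quartic term is $G_{\rm s}S^2+3(G_{\rm h}-G_{\rm s})X$, where $X=S_1S_2+S_2S_3+S_3S_1$. The inequality $3S\,S_1S_2S_3\le X^2$ bounds the energy from below by a linear function of $X\in[0,S^2/3]$. This bound is attained only at the two ends, which give $e_{\rm s}$ and $e_{\rm h}$. In the latter case, saturating the cubic term fixes $w\propto-{\rm sgn}(c)\sum_j\cos({\bf k}_j{\bf r})$ up to a translation. Conversely, both energies are reached by adding to $fw$ the harmonics of order $\varepsilon^2$ that realize the minimum in \refeq{eq:V}. On the first shell of the hexagonal states, this includes a shift $t=O(\varepsilon)$ of the wave number. This completes the proof.

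Equation~(\ref{eq:branches}) fixes the phase boundaries at given chemical potential. To leading order, the fluid freezes at $\Delta_{\rm m}$ and stripes take over below $\Delta_{\rm s}$, with
\begin{equation}\label{eq:lines}
\Delta_{\rm m}=\frac{c^2\av{f^3}^2}{3G_{\rm h}},\qquad\Delta_{\rm s}=-\frac{18\xi}{(4-\xi)^2}\Delta_{\rm m},
\end{equation}
where $\xi$ is the positive root of $3G_{\rm h}\xi^2=8G_{\rm s}(2+\xi)$. The triangular and honeycomb phases thus occupy parabolic cusps, and a generic path through the critical point leads into stripes, with $\cE\simeq-\Delta^2/(16G_{\rm s})$. In the separable theory with $\nu\to1$, the two bounds in \refeq{eq:Vbounds} coincide, and we find $\Delta_{\rm m}=16c^2/(45k^2)$ and $\Delta_{\rm s}=-\frac94(7+3\sqrt6)\Delta_{\rm m}$.

The box solution lies close to the conditions already proposed for harmonic traps. For dysprosium, $\ell=0.26\,\mu$m. Choosing $\vartheta=1.447$ in \refeq{eq:closed} gives $a_{\rm s}/a_{\rm dd}\approx0.79$ and $\rho_{\rm 2D}^{\rm(cr)}\approx168$ for a thickness of $15\,\mu$m. This corresponds to a density of $1.6\times10^{14}\,$cm$^{-3}$ and a modulation wavelength of $4.1\,\mu$m. The parameter $(\pi/kL)^2$, which estimates the effect of the axial kinetic energy, is about $2\%$.

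In conclusion, a concavity property of the dipolar interaction turns the energy of a planar condensate at its critical point into a sum of non-negative terms. This proves that continuous crystallization is not pre-empted by any other state, locates the critical point in closed form, and singles out the three patterns that meet there.

Several questions remain open. For a harmonic trap with a fully three-dimensional modulation, we have derived the exact necessary condition $I=0$, but have proved sufficiency only for the separable theories above. Our pattern selection is asymptotic and does not establish perfect periodicity at a finite distance from the critical point. Finally, all statements concern the functional (\ref{eq:Omega}), which treats quantum fluctuations locally. Fluctuations of the soft roton ring may restore a weak discontinuity~\cite{Brazovskii}, and \refeq{eq:V} supplies the static vertex needed to study this effect.

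\end{document}
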